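\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diff}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On capacitated multi-echelon inventory control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Clark--Scarf inventory problem with limits on the order quantities. When the final stage has the smallest capacity, explicit optimal strategies are known for two stages with short lead times, and for more stages when utilization is high. For independent and identically distributed demands, we give an explicit optimal strategy for any number of stages, any lead times and any utilization, under discounted and average costs. The solution extends to assembly networks and to a bottleneck in the interior of the system.
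\\[3pt]
\noindent{\small AMS 2020 Subject Classifications: Primary 90B05; Secondary 93E20, 90C40}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the control of a supply chain in which goods pass through several stages before they meet a random demand. The aim is to minimize the costs of holding stock and of keeping customers waiting. When orders can be of any size, Clark and Scarf \cite{CS} showed that the problem splits into one-dimensional problems: each stage should bring its echelon inventory as close to a base-stock level as the stock of its supplier permits. This result was extended to an infinite horizon in \cite{FZ84,CZ} and to assembly networks in \cite{Ros}, and it underlies much of multi-echelon inventory theory (see \cite{vH}).

We study the version in which a stage can process only a limited quantity per period. Demands are independent and identically distributed, shortages are backlogged, and lead times are fixed. The case of main interest is the one where no stage has less capacity than the final stage. It includes the basic model in which all capacities are equal.

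For a single stage, it is optimal to order up to a fixed level as far as the capacity allows \cite{FZ86}, and this combines with the Clark--Scarf argument when only the most upstream stage is capacitated (see \cite{vH}). Other systems have proved much harder. Parker and Kapuscinski \cite{PK} solved the two-stage problem with the smaller capacity downstream and an upstream lead time of one period; see \cite{SYH} for further two-stage results. For equal capacities, Janakiraman and Muckstadt \cite{JM} solved the two-stage problem with an upstream lead time of two periods. For longer chains and lead times, they argued that an optimal strategy belongs to a class of ``multitier'' strategies, and they bounded the number of its parameters. The work closest to ours is that of Angelus and Zhu \cite{AZ}. For multi-stage systems with the smallest capacity downstream, they found a decomposition of the discounted cost and explicit order-up-to levels that depend on upstream inventories, provided that utilization exceeds a threshold. Without such a condition, attention has turned to base-stock strategies, which are known to be suboptimal, and to bounds on their performance \cite{HJN}.

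We solve the problem with no condition on the number of stages, the lead times or the utilization. To describe the answer, consider a chain of stages $0,\dots,M$ with unit lead times, where stage $0$ serves the customers and has the smallest capacity $K$. Let $x_v$ and $y_v$ be the echelon inventory positions of stage $v$ before and after ordering. Starting from an empty system, it is optimal to choose, from the top down,
\begin{equation}\label{intro_rule}
y_M=\min\{S_M,\,x_M+K\},\qquad
y_v=\max\big\{\min\{S_v,\,x_{v+1}\},\;y_{v+1}-K\big\}.
\end{equation}
Thus each stage pulls stock up to a constant level, and also accepts whatever must be pushed to it so that at most $K$ units remain with its supplier. The levels are found from the recursion
\begin{equation}\label{intro_rec}
\psi_0=f',\qquad \psi_{v+1}(y)=c_{v+1}+\beta\,\E[\psi_v(y-d)\wedge0]+\psi_v(y-K)^+ ,
\end{equation}
where $f$ is the convex cost at stage $0$, the $c_v$ are echelon holding rates, $d$ is the demand in one period and $\beta$ is the discount factor. For $v<M$, the level $S_v$ is the point where $\psi_v$ becomes positive. The level $S_M$ is the point where $y\mapsto\E[\psi_M(y-Z)]$ becomes positive, $Z$ being the shortfall of a single stage with capacity $K$. Without its last term, \eqref{intro_rec} is the Clark--Scarf recursion. General lead times require one more level for each additional period of lead time. We also cover assembly networks, arbitrary initial stocks, and a bottleneck that is followed by uncapacitated stages.

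The proof has three steps. First, we associate with each strategy a \emph{plan}, which records how many end products could be started by each future date. This turns the limits on orders into limits on the differences between neighboring coordinates. It builds on the observation of \cite{PK} that no more than $K$ units need wait in front of the bottleneck, and on the ordering of components by total lead time in \cite{Ros}. Second, we drop the requirement that orders be nonnegative, as in Veinott \cite{Vei}. Each coordinate is then left with one upper and one lower bound, and the problem separates by Karush's splitting of a convex function into monotone parts \cite{Kar}. Both parts were used in a similar way by Lawson and Porteus \cite{LP} for uncapacitated systems with expediting. Third, a pathwise comparison shows that the optimal plan never calls for a negative order.

Section \ref{sec_pre} sets up the model, and Section \ref{sec_str} constructs the candidate strategy. Its optimality is proved in Section \ref{sec_ver} for the discounted cost and in Section \ref{sec_avg} for the average cost. Section \ref{sec_con} describes the cases that are not covered. The proofs of three lemmas are in the appendix.

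\section{Preliminaries}\label{sec_pre}

\subsection{Problem}

There are items $0,1,\dots,N$, and item $0$ is the end product. Each item $i\ge1$ is used, unit for unit, in exactly one other item $s(i)$, and the arcs $i\to s(i)$ form a tree directed toward $0$. The system is \emph{serial} if $s(i)=i-1$. We call $i$ \emph{upstream} of $j$ if $j$ lies on the path from $i$ to $0$, the case $i=j$ included. Item $i\ge1$ has a lead time $L_i\in\{0,1,\dots\}$, and we set
\[
M_0:=0,\qquad M_i:=M_{s(i)}+L_i,\qquad M:=\max_i M_i .
\]

Let $d,d_1,d_2,\dots$ be independent and identically distributed nonnegative random variables, where $d_{t+1}$ is the demand in period $t\ge0$. Put $D_0:=0$ and $D_t:=d_1+\dots+d_t$. A process is \emph{adapted} if its value at time $t$ is a measurable function of $d_1,\dots,d_t$.

A strategy is an adapted process $R=(R_i(t))$, where $R_i(t)$ is the cumulative quantity of item $i$ ordered up to and including period $t$, initial stock included. Given capacities $K_i\in(0,\infty]$, it is \emph{admissible} if, for $t\ge0$,
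\begin{align}
&0\le R_i(t)-R_i(t-1)\le K_i, && 0\le i\le N,\label{cap}\\
&R_{s(i)}(t)\le R_i(t-L_i), && 1\le i\le N.\label{prec}
\end{align}
We write $\cA$ for the set of admissible strategies. The initial state is given by a \emph{history}, namely real numbers $R_i(t)$, $t<0$, that are nondecreasing in $t$ and satisfy \eqref{prec} for $t<0$. The history need not respect the capacities, so it can describe any initial stocks and outstanding orders. We put $a_i:=R_i(-1)$.

The echelon inventory position of item $i$ is $R_i(t)-D_t$, and the cost in period $t$ is
\[
C_t(R):=f(R_0(t)-D_t)+\sum_{i=1}^N h_i\,(R_i(t)-D_t).
\]
We wish to minimize over $\cA$ the discounted cost, for a fixed $\beta\in(0,1)$, or the average cost:
\[
J_\beta(R):=\sum_{t\ge0}\beta^t\,\E[C_t(R)],\qquad
\bar J(R):=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[C_t(R)].
\]

\subsection{Standing assumptions}

\begin{assump}[Costs and demand]\label{A1}
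The function $f:\R\to\R$ is convex and Lipschitz, $h_i\ge0$ for $i\ge1$, and $\E[d]<\infty$.
\end{assump}

We denote the right derivative of $f$ by $f'$, and put $c_v:=\sum_{i\ge1:\,M_i=v}h_i$ for $0\le v\le M$.

\begin{assump}[Capacities]\label{A2}
There is an item $b$, with $K:=K_b<\infty$ and $m:=M_b$, such that
\begin{enumerate}
\item every item $i$ upstream of $b$ has $K_i\ge K$;
\item every other item $i$ has $M_i<m$ and $K_i=\infty$.
\end{enumerate}
\end{assump}

With $b=0$, and hence $m=0$, Assumption \ref{A2} says only that the final stage has the smallest capacity. In a serial system it also allows the bottleneck to be at any stage, if the stages after it are uncapacitated. Since $R_i(t)\ge a_i$ and $R_0(t)\le R_b(t)\le a_b+(t+1)K$, the quantities $\E[C_t(R)]$ and $J_\beta(R)$ are well defined in $(-\infty,\infty]$.

\begin{remark}\label{rem_cost}
In the usual formulation, item $i$ has a unit ordering cost $k_i\ge0$ and an echelon holding rate $\hat h_i\ge0$, the end product has a lead time $L_0$, and a backlogged unit costs $p$ per period. The standard device of charging each cost to the period in which it is determined gives our form up to a constant, with
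\[
h_i=\beta^{L_i}\hat h_i+(1-\beta)k_i,\qquad
f(y)=h_0y+\hat p\;\E[(D_{L_0+1}-y)^+],\qquad \hat p:=\beta^{L_0}\Big(p+\sum_{i\ge 0}\hat h_i\Big).
\]
\end{remark}

\section{Push--pull strategies}\label{sec_str}

\subsection{Plans}

For $r=(r_0,\dots,r_M)\in\R^{M+1}$ and $0\le v\le M$, define
\[
\Lambda_v(r):=\begin{cases}r_{v+1}-K,& m\le v<M,\\ -\infty,&\text{otherwise},\end{cases}
\qquad
U_v(r):=\begin{cases}r_{v+1},& v<M,\\ r_M+K,& v=M.\end{cases}
\]
A \emph{plan} is an adapted process $(A(t))_{t\ge-1}$ in $\R^{M+1}$, with $A(-1)$ deterministic, such that for all $v$,
\begin{equation}\label{plan}
\Lambda_v(A(t))\le A_v(t)\quad(t\ge-1),\qquad A_v(t)\le U_v(A(t-1))\quad(t\ge0).
\end{equation}
One may think of $A_v(t)$ as a ceiling, fixed in period $t$, on the number of end products started by period $t+v$. Every plan satisfies
\begin{equation}\label{speed}
A_v(t)\le U_v(A(t-1))\le A_v(t-1)+K,\qquad v\ge m,\ t\ge0,
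\end{equation}
and $\max_vA_v(t)\le\max_vA_v(-1)+(t+1)K$. In particular, if a plan is nondecreasing in $t$, then $|A_v(t)|$ is bounded by a deterministic affine function of $t$.

For $R\in\cA$, put
\begin{equation}\label{AR}
B_v(t):=\min_{i:\,M_i\ge v}R_i(t+v-M_i),\qquad
A^R_v(t):=\begin{cases}B_v(t),&v\le m,\\ B_v(t)\wedge(A^R_{v-1}(t)+K),&v>m.\end{cases}
\end{equation}
The vector $\alpha:=A^R(-1)$ depends only on the history. The next two lemmas let us pass between strategies and plans. The first is proved in Appendix \ref{app1}.

\begin{lemma}\label{L1}
For $R\in\cA$, the process $A^R$ is a plan, and it is nondecreasing in $t$ and in $v$. For $t\ge-1$ we have $A^R_0(t)=R_0(t)$ and $A^R_{M_i}(t)\le R_i(t)$ for all $i$. In particular, $\alpha_0=a_0$ and $\alpha_{M_i}\le a_i$.
\end{lemma}

\begin{lemma}\label{L2}
Let $A$ be a plan that is nondecreasing in $t$, with $A(-1)\le\alpha$ coordinatewise. Then
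\begin{equation}\label{RA}
R_i(t):=a_i\vee A_{M_i}(t),\qquad t\ge0,
\end{equation}
defines an admissible strategy.
\end{lemma}

\begin{proof}
Since $A_{M_i}(-1)\le a_i$, formula \eqref{RA} also holds for $t=-1$. Hence $R_i$ is nondecreasing. If $M_i\ge m$, its increments for $t\geq 0$ are at most $K\le K_i$ by \eqref{speed}. If $M_i<m$, then $K_i=\infty$. This gives \eqref{cap}.

Let $i\ge1$, $j=s(i)$, $v=M_j$ and $t\ge0$. We have $a_j\le R_i(-1-L_i)\le R_i(t-L_i)$. If $t\ge L_i$, repeated use of the upper bound in \eqref{plan} gives $A_v(t)\le A_{v+L_i}(t-L_i)\le R_i(t-L_i)$. If $t<L_i$, then $v+t+1\le M_i$, and in the same way
\[
A_v(t)\le A_{v+t+1}(-1)\le \alpha_{v+t+1}\le B_{v+t+1}(-1)\le R_i(t-L_i).
\]
This gives \eqref{prec}.
\end{proof}

We now construct the candidates. Take an initial vector $A(-1)\le\alpha$ that is nondecreasing in $v$ and satisfies $\Lambda_v(A(-1))\le A_v(-1)$ for all $v$. Take also nondecreasing functions $\sigma_v:[0,\infty)\to(-\infty,\infty]$, called \emph{targets}, with $\sigma_v(0)\ge A_v(-1)$. For $t\ge0$ define, in the order $v=M,M-1,\dots,0$,
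\begin{equation}\label{rule}
A_v(t):=\Lambda_v(A(t))\vee\big(\sigma_v(D_t)\wedge U_v(A(t-1))\big).
\end{equation}
The right-hand side involves $A(t)$ only through $A_{v+1}(t)$, which has already been chosen.

\begin{lemma}\label{L3}
The process defined by \eqref{rule} is a plan, and it is nondecreasing in $t$.
\end{lemma}

\begin{proof}
The lower bounds in \eqref{plan} hold by construction, and so do the upper bounds for $v<m$ and $v=M$. Let $m\le v<M$, and suppose that the upper bound holds for $v+1$ at time $t$. Using the lower bounds at time $t-1$, we get
\[
A_{v+1}(t)\le U_{v+1}(A(t-1))\le A_{v+1}(t-1)+K .
\]
This says that $\Lambda_v(A(t))\le U_v(A(t-1))$, so the upper bound holds for $v$. By downward induction, $A$ is a plan.

Next, $A_v(0)\ge\sigma_v(0)\wedge U_v(A(-1))\ge A_v(-1)$ for every $v$. The rule \eqref{rule} expresses $A(t)$ as a fixed, coordinatewise nondecreasing function of $A(t-1)$ and $(\sigma_v(D_t))_v$. Since $D_{t+1}\ge D_t$, the inequality $A(t)\ge A(t-1)$ implies $A(t+1)\ge A(t)$.
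\end{proof}

By Lemmas \ref{L2} and \ref{L3}, formulas \eqref{rule} and \eqref{RA} define an admissible strategy. We call it the \emph{push--pull strategy} with targets $(\sigma_v)$ and initial vector $A(-1)$.

\subsection{Choice of the levels}

For $\beta\in(0,1]$, define $\psi_0:=f'+c_0$ and
\begin{equation}\label{rec}
\psi_{v+1}(y):=c_{v+1}+\beta\,\E[\psi_v(y-d)\wedge0]+1_{\{v\ge m\}}\,\psi_v(y-K)^+,\qquad 0\le v<M.
\end{equation}
These functions are bounded, nondecreasing and right-continuous. The \emph{shortfall} is the reflected random walk
\[
Z_0:=0,\qquad Z_{t+1}:=(Z_t+d_{t+1}-K)^+ .
\]
For $\beta<1$, let $Z^{(\beta)}$ have the law $(1-\beta)\sum_{t\ge0}\beta^t\,\bP(Z_t\in\cdot)$. For $\beta=1$, which we use only when $\E[d]<K$, let $Z^{(1)}$ have the limit law of $Z_t$. With $\inf\emptyset=\infty$, set
\begin{equation}\label{levels}
S_v:=\inf\{y:\psi_v(y)>0\}\quad(v<M),\qquad
S_M:=\inf\big\{y:\E[\psi_M(y-Z^{(\beta)})]>0\big\}.
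\end{equation}
When no $S_v$ equals $-\infty$, we define the \emph{stationary strategy} $R^*$ as the push--pull strategy with
\begin{equation}\label{stat}
\sigma_v(\delta)=S_v+\delta,\qquad A_v(-1)=a_*:=\min\{a_0,S_0,\dots,S_M\}\quad\text{for all }v .
\end{equation}
For $m=0$, the rule \eqref{rule} becomes \eqref{intro_rule} in the variables $y_v=A_v(t)-D_t$ and $x_v=A_v(t-1)-D_t$.

The following lemma explains the definition of $S_M$. The shortfall description of a capacitated base-stock level goes back to Tayur \cite{Tay}, and Noba and Yamazaki \cite{NY} obtained the corresponding barrier equation for L\'evy processes. As in \cite{NY}, the proof cuts the marginal cost at a first passage time; see Appendix \ref{app2}.

\begin{lemma}\label{L4}
Let $\beta\in(0,1)$, and let $\psi:\R\to\R$ be bounded and nondecreasing. There is a unique bounded nondecreasing function $\Phi$ such that
\begin{equation}\label{Phi}
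\Phi(y)=\psi(y)+\beta\,\E[\Phi(y+K-d)\wedge0],\qquad y\in\R .
\end{equation}
Moreover, $\Phi(y)>0$ if and only if $\E[\psi(y-Z^{(\beta)})]>0$.
\end{lemma}

\begin{remark}\label{rem_comp}
In the setting of Remark \ref{rem_cost}, suppose that $\hat p\ge\sum_{i\ge0}\beta^{-M_i}h_i$, which means that it pays to fill a backorder. By induction,
\[
\psi_v(y)=\beta^v\Big(h_0-\hat p+\sum_{w\le v}\beta^{-w}c_w\Big)\le0,\qquad y<0,
\]
so $S_v\ge0$ for every $v$. If, in addition, $d$ and $K$ are integers, then each $\psi_v$ is constant on the intervals $[j,j+1)$, $j\in\mathbb{Z}$. Given $\psi_0$, the recursion \eqref{rec} then determines all the $\psi_v$ on $(-\infty,n]$ in $O(Mn^2)$ arithmetic operations. The only other input to \eqref{levels} is the shortfall law of a single stage.
\end{remark}

\begin{example}\label{ex}
Take a serial system with three stages, unit lead times, all capacities equal to $1$, and $\beta=1$. Let $d$ equal $0,1,2$ with probabilities $\frac12,\frac14,\frac14$, and let $f(y)=20y+36\,\E[(d-y)^+]$, $h_1=1$ and $h_2=7$. Then $\bP(Z^{(1)}=j)=2^{-j-1}$ for $j\geq 0$, and we find
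\[
\begin{array}{c|rrrr}
 & y<0 & y=0 & y=1 & y=2\\ \hline
\psi_0(y) & -16 & 2 & 11 & 20\\
\psi_1(y) & -15 & -7 & -1 & 12\\
\psi_2(y) & -8 & -4 & 1 & 5\\
\E[\psi_2(y-Z^{(1)})] & -8 & -6 & -5/2 & 5/4
\end{array}
\]
Hence $(S_0,S_1,S_2)=(0,2,2)$. Under \eqref{intro_rule}, stage $0$ orders nothing in the state $x=(0,1,1)$ and one unit in the state $x=(0,1,2)$. Both states are recurrent, and they differ only in the position of stage $2$.
\end{example}

\section{Verification of optimality}\label{sec_ver}

In this section $\beta<1$, and no relation between $\E[d]$ and $K$ is required. The main result is the following.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item Suppose that $R_i(t)=a$ for all $i$ and all $t<0$, where $a\le\min_vS_v$. Then the stationary strategy $R^*$ minimizes $J_\beta$ over $\cA$.
\item For every history, the push--pull strategy with initial vector $\alpha$ and the targets given by \eqref{genrec}--\eqref{targets} and \eqref{gamma} minimizes $J_\beta$ over $\cA$. These targets satisfy $\sigma_v(\delta)=S_v+\delta$ whenever $S_v+\delta>\max_ia_i+MK$.
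\end{enumerate}
\end{theorem}

In the setting of Remark \ref{rem_comp}, part (i) applies to a system that starts with no stock, with or without a backlog. Part (ii) shows that initial stocks affect the targets only until the cumulative demand passes a fixed amount.

\subsection{Optimality without initial stock}

For $r\in\R^{M+1}$ and $\delta\ge0$, put
\[
\ell(r,\delta):=f(r_0-\delta)+\sum_{i\ge1}h_i\big((a_i\vee r_{M_i})-\delta\big).
\]
This is a sum of functions of the single coordinates $r_v$. Its right derivative in $r_v$, at $r_v=z$, is
\[
\eta_v(z,\delta):=1_{\{v=0\}}f'(z-\delta)+\sum_{i\ge1:\,M_i=v}h_i1_{\{z\ge a_i\}} .
\]
Let $\cC$ be the set of bounded Borel functions on $\R\times[0,\infty)$ that are nondecreasing in the first variable and nonincreasing in the second. Given $\gamma_0,\dots,\gamma_M\in\cC$, define $\Psi_0:=\gamma_0$ and
\begin{equation}\label{genrec}
\Psi_{v+1}(z,\delta):=\gamma_{v+1}(z,\delta)+\beta\,\E[\Psi_v(z,\delta+d)\wedge0]+1_{\{v\ge m\}}\Psi_v(z-K,\delta)^+ .
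\end{equation}
These functions belong to $\cC$. Let $\varphi_v:=\Psi_v$ for $v<M$, and let $\varphi_M\in\cC$ solve
\begin{equation}\label{gentop}
\varphi_M(z,\delta)=\Psi_M(z,\delta)+\beta\,\E[\varphi_M(z+K,\delta+d)\wedge0].
\end{equation}
The solution exists and is unique, because the right-hand side defines a contraction of $\cC$, which is complete in the supremum norm. Finally, define the nondecreasing functions
\begin{equation}\label{targets}
\sigma_v(\delta):=\inf\{z:\varphi_v(z,\delta)>0\},\qquad 0\le v\le M.
\end{equation}

\begin{proposition}[verification]\label{P1}
Suppose that, for every $v$, we have $\sigma_v(0)\ge\alpha_v$, and $\gamma_v(z,\delta)=\eta_v(z,\delta)$ for all $z\ge\alpha_v$ and $\delta\ge0$. Then the push--pull strategy with targets $(\sigma_v)$ and initial vector $\alpha$ minimizes $J_\beta$ over $\cA$.
\end{proposition}

\begin{proof}
By Lemma \ref{L1}, $\alpha$ is a valid initial vector. Denote the push--pull strategy by $\hat R$, and the plan \eqref{rule} by $\hat A$. Let $R\in\cA$. Lemma \ref{L1} and the bounds $R_i(t)\ge a_i$ and $\hat A_0(t)\ge\alpha_0=a_0$ give
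\begin{equation}\label{costs}
C_t(R)\ge\ell(A^R(t),D_t),\qquad C_t(\hat R)=\ell(\hat A(t),D_t).
\end{equation}
Define
\[
F^+_v(z,\delta):=\int_{-\infty}^z\varphi_v(w,\delta)^+\diff w,\qquad
F^-_v(z,\delta):=\int_0^z\big(\varphi_v(w,\delta)\wedge0\big)\diff w,
\]
with $F_v^+(-\infty,\delta)=0$. Since $\sigma_v(\delta)\ge\alpha_v$, both are bounded in absolute value by a constant times $1+|z|$, uniformly in $\delta$. We claim that, for $r\ge\alpha$,
\begin{multline}\label{identity}
\ell(r,\delta)=k(\delta)+\sum_{v=0}^M\Big\{F^+_v(r_v,\delta)-F^+_v(\Lambda_v(r),\delta)\\
+F^-_v(r_v,\delta)-\beta\,\E\big[F^-_v(U_v(r),\delta+d)\big]\Big\},
\end{multline}
where $k$ does not depend on $r$. Indeed, the sum on the right is a sum of Lipschitz functions of single coordinates. Its derivative in $r_v$, at almost every $z$, is
\begin{multline*}
\varphi_v(z,\delta)-1_{\{v=M\}}\beta\,\E[\varphi_M(z+K,\delta+d)\wedge0]\\
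-1_{\{v\ge1\}}\beta\,\E[\Psi_{v-1}(z,\delta+d)\wedge0]-1_{\{v>m\}}\Psi_{v-1}(z-K,\delta)^+ .
\end{multline*}
By \eqref{gentop} and \eqref{genrec} this is $\gamma_v(z,\delta)$, which equals $\eta_v(z,\delta)$ for $z\ge\alpha_v$. This proves \eqref{identity}. Taking $r=\alpha$ shows that $k$ is measurable and has at most linear growth.

Let $A$ be either $A^R$ or $\hat A$. The function $F_v^+(\cdot,\delta)$ is nondecreasing and $F_v^-(\cdot,\delta)$ is nonincreasing, so \eqref{plan} gives
\begin{equation}\label{two}
\begin{split}
F_v^+(A_v(t),D_t)&\ge F_v^+(\Lambda_v(A(t)),D_t),\\
F_v^-(A_v(t),D_t)&\ge F_v^-(U_v(A(t-1)),D_t).
\end{split}
\end{equation}
Both are equalities for $A=\hat A$. Indeed, if $\hat A_v(t)>\Lambda_v(\hat A(t))$, then $\hat A_v(t)\le\sigma_v(D_t)$ by \eqref{rule}, and $F_v^+(\cdot,D_t)$ vanishes up to $\sigma_v(D_t)$. If $\hat A_v(t)<U_v(\hat A(t-1))$, then $\hat A_v(t)\ge\sigma_v(D_t)$, and $F_v^-(\cdot,D_t)$ is constant from $\sigma_v(D_t)$ on.

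Put $n_t:=\sum_v\E[F_v^-(U_v(A(t-1)),D_t)]$. Since $A(t)\geq\alpha$ and $d_{t+1}$ is independent of $(A(t),D_t)$, relations \eqref{identity} and \eqref{two} yield
\[
\E[\ell(A(t),D_t)]\ge\E[k(D_t)]+n_t-\beta n_{t+1},
\]
with equality for $\hat A$. As $n_t$ grows at most linearly, we may multiply by $\beta^t$ and sum to get
\[
\sum_{t\ge0}\beta^t\,\E[\ell(A(t),D_t)]\ge\sum_{t\ge0}\beta^t\,\E[k(D_t)]+\sum_{v=0}^MF_v^-(U_v(\alpha),0),
\]
again with equality for $\hat A$. The right-hand side is the same for both plans. By \eqref{costs}, $J_\beta(R)\ge J_\beta(\hat R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Here $\alpha_v=a_i=a_*=a$ for all $v$ and $i$. Take $\gamma_v(z,\delta):=1_{\{v=0\}}f'(z-\delta)+c_v$, which agrees with $\eta_v$ for $z\ge a$. Comparing \eqref{genrec} with \eqref{rec} gives $\Psi_v(z,\delta)=\psi_v(z-\delta)$. By uniqueness in \eqref{gentop}, $\varphi_M(z,\delta)=\Phi(z-\delta)$, where $\Phi$ solves \eqref{Phi} with $\psi=\psi_M$. By \eqref{levels} and Lemma \ref{L4}, $\sigma_v(\delta)=S_v+\delta$ for every $v$. In particular $\sigma_v(0)\ge a$, and Proposition \ref{P1} applies.
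\end{proof}

\subsection{Optimality for a general initial state}

Stock that is present at the start cannot be returned, so its holding cost is sunk. We account for this through the choice of the $\gamma_v$. Let $\kappa$ be a Lipschitz constant of $f$, and set
\begin{equation}\label{gamma}
\gamma_0(z,\delta):=\begin{cases}\eta_0(z,\delta),&z\ge a_0,\\-\kappa,&z<a_0,\end{cases}
\qquad \gamma_v:=\eta_v\quad(v\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The functions \eqref{gamma} belong to $\cC$ and agree with $\eta_v$ for $z\ge\alpha_v$. We show by induction that
\[
\Psi_v(z,\delta)\le0\qquad\text{for }z<\alpha_v .
\]
For $v=0$ this follows from $\alpha_0=a_0$. Suppose that it holds for some $v<M$, and let $z<\alpha_{v+1}$. The first term of \eqref{genrec} vanishes, because $\alpha_{v+1}\le a_i$ when $M_i=v+1$. The second term is nonpositive. The third vanishes, because $z-K<\alpha_{v+1}-K\le\alpha_v$ when $v\ge m$. This completes the induction. As $\varphi_v\le\Psi_v$, we obtain $\sigma_v(0)\ge\alpha_v$, and Proposition \ref{P1} gives the optimality.

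For the last assertion, put $\bar a:=\max_ia_i$. For $z\ge\bar a$, the functions \eqref{gamma} coincide with those used in part (i). By induction, $\Psi_v(z,\delta)=\psi_v(z-\delta)$ for $z\ge\bar a+vK$. Let $\Phi$ solve \eqref{Phi} with $\psi=\psi_M$. By \eqref{gentop}, the supremum of $|\varphi_M(z,\delta)-\Phi(z-\delta)|$ over $z\ge\bar a+MK$ and $\delta\ge0$ is at most $\beta$ times itself, so it is zero. Now let $S_v+\delta>\bar a+MK$. By \eqref{levels} and Lemma \ref{L4}, the nondecreasing function $\varphi_v(\cdot,\delta)$ is nonpositive on $[\bar a+MK,S_v+\delta)$ and positive on $(S_v+\delta,\infty)$. Hence $\sigma_v(\delta)=S_v+\delta$.
\end{proof}

\section{The average cost case}\label{sec_avg}

In this section we take $\beta=1$ in \eqref{rec} and \eqref{levels}, and write $Z:=Z^{(1)}$. We add conditions under which the system is stable and both large stocks and large backlogs are costly.

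\begin{assump}\label{A3}
We have $0<\E[d]<K$, $\E[d^2]<\infty$, $h_i>0$ for $i\ge1$, and
\[
f'(-\infty)+\sum_{i\ge1}h_i<0<f'(\infty).
\]
\end{assump}

In the setting of Remark \ref{rem_cost}, the conditions on the costs say that $p$ and all the $\hat h_i$ are positive. We use the following standard fact \cite[Sections III.6 and X.2]{Asm}: if $\E[d]<K$ and $\E[d^2]<\infty$, then $Z_t$ is stochastically increasing in $t$, it converges in law to $Z$, and $\E[Z]<\infty$.

By induction in \eqref{rec}, $\psi_v(-\infty)=f'(-\infty)+\sum_{w\le v}c_w<0$ and $\psi_v(\infty)\ge c_v$. Moreover $\psi_M(\infty)>0$, because $c_M>0$ if $M\ge1$ and $\psi_0(\infty)>0$. Hence no $S_v$ equals $-\infty$, and $S_M$ is finite. Define $G_0(y):=f(y)+c_0y$ and, for $v<M$,
\begin{gather*}
G_v^+(y):=\int_{-\infty}^y\psi_v(w)^+\diff w,\qquad G_v^-:=G_v-G_v^+,\\
G_{v+1}(y):=c_{v+1}y+\E[G_v^-(y-d)]+1_{\{v\ge m\}}G_v^+(y-K).
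\end{gather*}
Each $G_v$ is convex and Lipschitz, with right derivative $\psi_v$. In particular, $S_M$ minimizes the function $S\mapsto\E[G_M(S-Z)]$.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold. For every history, the stationary strategy $R^*$ minimizes $\bar J$ over $\cA$, and
\[
\bar J(R^*)=g^*:=\min_{S\in\R}\E[G_M(S-Z)].
\]
\end{theorem}

The proof uses a bound for a single stage, which is a form of the result of Federgruen and Zipkin \cite{FZ86}. We prove the version that we need in Appendix \ref{app3}.

\begin{lemma}\label{L5}
Let $\xi$ be a real adapted process such that $\xi_{t+1}\le\xi_t+K-d_{t+1}$ for $t\ge0$ and $\E|\xi_t|$ grows at most linearly. Then
\[
\liminf_{\lambda\uparrow1}\,(1-\lambda)\sum_{t\ge0}\lambda^t\,\E[G_M(\xi_t)]\ge g^* .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
For $y\in\R^{M+1}$, put $\bar\ell(y):=f(y_0)+\sum_vc_vy_v$ and $\|y\|:=\max_v|y_v|$. Summing the definitions of the $G_v$ gives
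\[
\bar\ell(y)=G_M(y_M)+\sum_{v<M}\Big\{G_v^+(y_v)-G_v^+(\Lambda_v(y))+G_v^-(y_v)-\E[G_v^-(y_{v+1}-d)]\Big\}.
\]
Let $A$ be a plan that is nondecreasing in $t$. Put $y_v(t):=A_v(t)-D_t$ and
\[
u_t:=\sum_{v<M}\E\big[G_v^-(A_{v+1}(t-1)-D_t)\big].
\]
The function $G_v^+$ is nondecreasing and vanishes up to $S_v$, and $G_v^-$ is nonincreasing and constant from $S_v$ on. The argument used for \eqref{two} therefore gives
\begin{equation}\label{avg}
\E[\bar\ell(y(t))]\ge\E[G_M(y_M(t))]+u_t-u_{t+1},
\end{equation}
with equality for the plan defined by \eqref{rule} and \eqref{stat}. Also, $|u_{t+1}|$ is at most a constant times $1+\E\|y(t)\|$.

(i) We first show that $\bar J(R^*)=g^*$. Let $A$ be defined by \eqref{rule} and \eqref{stat}. The process $S_M-y_M(t)$ obeys the same recursion as $Z_t$, from a deterministic value $z\ge0$. It differs from $Z_t$ by at most $z$, and the two agree once it has hit zero, which happens almost surely because $\E[d]<K$. Hence $\E[G_M(y_M(t))]\to g^*$ and $\sup_t\E|y_M(t)|<\infty$. For $v<M$ and $t\ge1$,
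\[
S_v\wedge\big(y_{v+1}(t-1)-d_t\big)\le y_v(t)\le y_{v+1}(t-1)-d_t .
\]
Downward induction gives $\sup_t\E\|y(t)\|<\infty$. Thus $(u_t)$ is bounded, and by the equality in \eqref{avg} the time averages of $\E[\bar\ell(y(t))]$ converge to $g^*$.

By \eqref{RA}, $|C_t(R^*)-\bar\ell(y(t))|$ is at most a constant times $\sum_i(a_i-A_{M_i}(t))^+$. This sum is bounded, since $A_v(t)\ge a_*$. It tends to zero in probability, since $A_v(t)=y_v(t)+D_t$ and $D_t\to\infty$. Hence $\bar J(R^*)=g^*$.

(ii) Now let $R\in\cA$ with $\bar J(R)<\infty$, and take $A=A^R$. By Lemma \ref{L1}, $C_t(R)\ge\bar\ell(y(t))$ and $y_0(t)\le\dots\le y_M(t)$. For vectors ordered in this way, Assumption \ref{A3} gives
\[
\bar\ell(y)=f(y_0)+\Big(\sum_vc_v\Big)y_0+\sum_vc_v(y_v-y_0)\ge\varepsilon\|y\|-1/\varepsilon
\]
for some $\varepsilon>0$. The sequence $\E[\bar\ell(y(t))]$ is thus bounded below, and the Abelian inequality yields
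\begin{equation}\label{abel}
\bar J(R)\ge\limsup_{\lambda\uparrow1}\,(1-\lambda)\sum_{t\ge0}\lambda^t\,\E[\bar\ell(y(t))].
\end{equation}
It follows that $(1-\lambda)\sum_t\lambda^t\,\E\|y(t)\|$ stays bounded as $\lambda\uparrow1$. Hence so does
\[
\sum_{t\ge0}\lambda^t(u_t-u_{t+1})=u_0-(1-\lambda)\sum_{t\ge0}\lambda^tu_{t+1}.
\]
Inserting \eqref{avg} into \eqref{abel} and applying Lemma \ref{L5} with $\xi_t=y_M(t)$, we get $\bar J(R)\ge g^*$.
\end{proof}

\begin{remark}\label{rem_finite}
Suppose that $d\le\bar d$ almost surely. Under the stationary strategy, for $v<m$ we have $A_v(0)=a_*$ and $A_v(t)=(S_v+D_t)\wedge A_{v+1}(t-1)$. By \eqref{speed} and downward induction, the increments of $A_v$ are at most $K\vee\bar d$. Lowering capacities only shrinks $\cA$. Hence Theorems \ref{T1}(i) and \ref{T2} remain true if $K_i=\infty$ in Assumption \ref{A2}(ii) is replaced by $K_i\ge K\vee\bar d$.
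\end{remark}

\section{Concluding remarks}\label{sec_con}

We have shown that a serial or assembly system whose final stage is its bottleneck reduces to a sequence of one-dimensional problems, as it does without capacities. The capacity adds one term to the Clark--Scarf recursion and one lower bound to the ordering rule.

Two cases are not settled here. The first is a bottleneck followed by stages whose capacities are larger but can still bind. If $K_b<K_0<\infty$, it may pay to keep more than $K_0$ units in front of the final stage, and our reduction does not apply beyond Remark \ref{rem_finite}. For serial systems of this kind, Theorems \ref{T1} and \ref{T2} give lower bounds on the optimal cost when the downstream capacities are removed.

The second is nonstationary demand, which \cite{PK} allows for two stages. If expected demand can fall, the cumulative targets can fall as well. The comparison in Lemma \ref{L3} then fails, and the nonnegativity of orders has to be kept as a constraint.

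\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{L1}}\label{app1}

Write $A=A^R$. The terms in the minimum defining $B_v(t)$ are known at time $t$ and are nondecreasing in $t$. Hence $A$ is adapted and nondecreasing in $t$. Clearly $A_{M_i}(t)\le B_{M_i}(t)\le R_i(t)$.

If $i$ is upstream of $j$, iterating \eqref{prec} gives $R_j(t)\le R_i(t+M_j-M_i)$ for every integer $t$. With $j=0$ this shows that $A_0=B_0=R_0$. By Assumption \ref{A2}, the items with $M_i\ge m$ are exactly those upstream of $b$, so with $j=b$ it shows that $A_m=B_m=R_b$.

For $v<M$, every term in the minimum defining $B_{v+1}(t-1)$ also occurs in the one defining $B_v(t)$. Therefore
\begin{equation}\label{BB}
A_v(t)\le B_v(t)\le B_{v+1}(t-1)\le B_{v+1}(t).
\end{equation}
Together with \eqref{AR}, this shows that $A$ is nondecreasing in $v$.

The lower bounds in \eqref{plan} hold by \eqref{AR}, and the upper bounds for $v<m$ follow from \eqref{BB}. For $v\ge m$ and $t\ge0$, we prove by induction on $v$ that
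\begin{equation}\label{ind}
A_v(t)\le A_v(t-1)+K .
\end{equation}
For $v=m$ this is \eqref{cap} for item $b$. If it holds for some $v<M$, then by \eqref{BB},
\[
A_v(t)\le B_{v+1}(t-1)\wedge\big(A_v(t-1)+K\big)=A_{v+1}(t-1).
\]
This is the upper bound in \eqref{plan} for $v$. It also gives $A_{v+1}(t)\le A_v(t)+K\le A_{v+1}(t-1)+K$, which completes the induction. For $v=M$, the upper bound is \eqref{ind} itself. \qed

\subsection{Proof of Lemma \ref{L4}}\label{app2}

The right-hand side of \eqref{Phi} defines a contraction of the set of bounded nondecreasing functions, which gives existence and uniqueness. Put $W_t:=Kt-D_t$, $\tau:=\inf\{t\ge1:W_t\ge0\}$ and
\[
\rho(y):=\E\Big[\sum_{t<\tau}\beta^t\psi(y+W_t)\Big].
\]
We have $Z_t=-W_t$ for $t<\tau$, and $Z_\tau=0$ on $\{\tau<\infty\}$. By the strong Markov property, with $\beta^\infty=0$,
\[
\rho(y)=\frac{1-\E[\beta^\tau]}{1-\beta}\,\E[\psi(y-Z^{(\beta)})].
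\]
It thus suffices to show that $\Phi(y)>0$ if and only if $\rho(y)>0$. We claim that, for $n\ge1$,
\begin{equation}\label{iter}
\Phi(y)\le\E\Big[\sum_{t<\tau\wedge n}\beta^t\psi(y+W_t)+\beta^{\tau\wedge n}\big(\Phi(y+W_{\tau\wedge n})\wedge0\big)\Big],
\end{equation}
with equality if $\Phi(y)\le0$. For $n=1$ this is \eqref{Phi}. To pass from $n$ to $n+1$, replace $\Phi(y+W_n)\wedge0$ by $\Phi(y+W_n)$ on $\{\tau>n\}$ and apply \eqref{Phi}. The replacement cannot decrease the right-hand side. It changes nothing if $\Phi(y)\le0$, because $W_n<0$ on that event.

Let $n\to\infty$ in \eqref{iter}. If $\Phi(y)>0$, we get $\rho(y)\ge\Phi(y)>0$. If $\Phi(y)\le0$, then $\Phi(y+W_\tau)\wedge0\ge\Phi(y)$ on $\{\tau<\infty\}$, and the equality gives $\rho(y)\le(1-\E[\beta^\tau])\Phi(y)\le0$. \qed

\subsection{Proof of Lemma \ref{L5}}\label{app3}

Fix $\lambda\in(0,1)$, and let $\Phi$ solve \eqref{Phi} with $\psi=\psi_M$ and with $\lambda$ in place of $\beta$. Since $\psi_M(-\infty)<0<\psi_M(\infty)$, Lemma \ref{L4} shows that $S:=\inf\{y:\Phi(y)>0\}$ is finite. Put
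\[
F(y):=\int_S^y\Phi(w)\diff w,\qquad H(y):=\int_S^y\big(\Phi(w)\wedge0\big)\diff w=F(S\wedge y).
\]
Then $F\ge H\ge0$, and $H$ is nonincreasing. Integrating \eqref{Phi} gives $G_M(y)=k+F(y)-\lambda\,\E[H(y+K-d)]$ for a constant $k$. Therefore
\[
\sum_{t\ge0}\lambda^t\,\E[G_M(\xi_t)]=\frac{k}{1-\lambda}+\E[F(\xi_0)]+\sum_{t\ge0}\lambda^{t+1}\,\E\big[F(\xi_{t+1})-H(\xi_t+K-d_{t+1})\big],
\]
where all the series converge absolutely. Every term after $k/(1-\lambda)$ is nonnegative. All these terms vanish for the process $\xi_t=S-Z_t$, which satisfies $\xi_0=S$ and $\xi_{t+1}=S\wedge(\xi_t+K-d_{t+1})$. Hence, for every $\xi$ as in the lemma,
\[
(1-\lambda)\sum_{t\ge0}\lambda^t\,\E[G_M(\xi_t)]\ge k=\E[G_M(S-Z^{(\lambda)})].
\]
Since $Z^{(\lambda)}$ is stochastically smaller than $Z$, the right-hand side is at least
\[
\E[G_M(S-Z)]-\|\psi_M\|_\infty\big(\E[Z]-\E[Z^{(\lambda)}]\big)\ge g^*-\|\psi_M\|_\infty\big(\E[Z]-\E[Z^{(\lambda)}]\big).
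\]
Finally, $\E[Z_t]\uparrow\E[Z]<\infty$, so $\E[Z^{(\lambda)}]\to\E[Z]$ as $\lambda\uparrow1$. \qed

\end{document}
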